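# Two tropical defects by hand: cubic surfaces and valuated gaussoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Görlach, Ren and Sommars proved by Gröbner basis computations that two systems of trinomials are not tropical bases: the 270 relations of the Cox ring of a generic cubic surface, and the 120 trinomials defining valuated gaussoids on four elements. We prove each theorem in a few lines without a computer. The first proof uses the fact that four linear forms in three variables are dependent, and it covers every smooth cubic surface. The second uses the expansion of a symmetric 3×3 determinant, and it covers every ground set with at least three elements.

## 1. Introduction

Let $\Bbbk$ be a field with the trivial valuation. For $f\in\Bbbk[x_1^{\pm1},\dots,x_N^{\pm1}]$ and $w\in\mathbb R^N$, the *initial form* $\operatorname{in}_w(f)$ is the sum of the terms $c\,x^\alpha$ of $f$ whose weight $w\cdot\alpha$ is least. For a set $\mathcal F$ of Laurent polynomials, put
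$$\operatorname{Trop}(\mathcal F)=\{w\in\mathbb R^N:\ \text{no } \operatorname{in}_w(f) \text{ with } f\in\mathcal F \text{ is a single nonzero term}\}.$$
A finite generating set $\mathcal F$ of an ideal $I$ is a *tropical basis* if $\operatorname{Trop}(\mathcal F)=\operatorname{Trop}(I)$. To disprove this equality, it suffices to give one $w\in\operatorname{Trop}(\mathcal F)$ and one $f\in I$ whose initial form is a single term.

### Previous results

Ren, Shaw and Sturmfels [RSS] described the Cox ideal of a smooth cubic surface by 270 trinomials depending on parameters $d_1,\dots,d_6$. Boege, D'Alì, Kahle and Sturmfels [BDKS] defined valuated gaussoids on $n$ elements by a system of square and edge trinomials. Both systems are recalled below. In response to conjectures in [RSS] and in the first version of [BDKS], Görlach, Ren and Sommars proved the two theorems of [GRS]:

- **[GRS, Theorem 3.3].** For generic $d_1,\dots,d_6\in\mathbb C$, the 270 trinomials are not a tropical basis.
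- **[GRS, Theorem 4.3].** Not all valuated gaussoids on four elements are realizable. That is, the square and edge trinomials for $n=4$ are not a tropical basis.

In each case they found a weight vector by a randomized algorithm and checked it against all the trinomials. They then showed that the initial ideal contains a monomial by computing a Gröbner basis in Singular. The first computation has 27 variables over $\mathbb Q(d_1,\dots,d_6)$, and the second has 40 variables. These are the only earlier proofs that I know.

### What is new

We give elementary proofs of the following stronger statements.

**Theorem A.** *For every $d\in\mathbb C^6$ that defines a smooth cubic surface, the 270 trinomials are not a tropical basis. This remains true if their coefficients are replaced by arbitrary nonzero elements of any field.*

**Theorem B.** *For every $n\ge3$, the vector with $w(p_I)=1$ for $|I|$ odd, and all other coordinates $0$, is a non-realizable valuated gaussoid on $n$ elements.*

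The proofs use no machine computation and no theorem of tropical geometry. The case $n=3$ of Theorem B corrects a statement in [BDKS]; see Section 4.

In both proofs, one observation handles all the trinomials at once:

> **(∗)** If $w\ge0$ and every trinomial in $\mathcal F$ has at most one term of positive weight, then $w\in\operatorname{Trop}(\mathcal F)$.

Indeed, the other two terms attain the least weight $0$. The idea of building a weight vector from an impossible pattern of zeros is familiar from matroid theory, for example from the role of the Fano plane in [SS].

## 2. Cubic surfaces

### The trinomials

Let $X$ be the blow-up of $\mathbb P^2$ at the six points $(1:d_i:d_i^3)$. It is a smooth cubic surface exactly when the 36 linear forms
$$d_i-d_j,\qquad d_i+d_j+d_k,\qquad d_1+\dots+d_6 \tag{1}$$
are nonzero, the indices in each form being distinct. There is one variable for each of the 27 lines $E_i$, $F_{ij}=F_{ji}$, $G_i$ on $X$.

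The system in [RSS, Proposition 2.2] and [GRS, Proposition 3.2] has 27 groups of ten trinomials, one group for each line. The group of $G_1$ consists of
$$c_{kl}\,E_jF_{1j}-c_{jl}\,E_kF_{1k}+c_{jk}\,E_lF_{1l}\qquad(2\le j<k<l\le6),$$
where $c_{jk}=(d_j-d_k)(d_1+d_j+d_k)$. The five monomials $E_jF_{1j}$ correspond to the five pairs of lines that form a triangle with $G_1$.

The other groups are the translates of this one under the Weyl group $W(\mathrm E_6)$. Up to signs, this group permutes the forms (1), and it permutes the variables as it permutes the lines, preserving triangles. The 45 triangles are the classical ones: $\{E_i,F_{ij},G_j\}$ for $i\neq j$, and $\{F_{ij},F_{kl},F_{mn}\}$ for $\{i,j,k,l,m,n\}=\{1,\dots,6\}$. The monomials of the groups are therefore as follows.

| Line | The five monomials of its group |
|---|---|
| $G_i$ | $E_jF_{ij}$ for $j\ne i$ |
| $E_i$ | $G_jF_{ij}$ for $j\ne i$ |
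| $F_{ij}$ | $E_iG_j,\ E_jG_i,\ F_{kl}F_{mn},\ F_{km}F_{ln},\ F_{kn}F_{lm}$ |

Each group has one trinomial, with nonzero coefficients, for each three of its five monomials. This is all that the proof uses. Let $\mathcal F$ be the set of the 270 trinomials and $I$ the ideal they generate.

### Proof of Theorem A

Give $F_{12},F_{34},F_{56}$ the weights $1,2,3$, and give every other variable weight $0$.

*The vector $w$ lies in $\operatorname{Trop}(\mathcal F)$.* Each group has at most one monomial of positive weight. In the first two rows of the table, this is because $i$ belongs to just one of the pairs $12,34,56$. In the last row, if $\{k,l,m,n\}$ contains two of these pairs, then they are complementary and occur in the same monomial. So (∗) applies.

*The vector $w$ does not lie in $\operatorname{Trop}(I)$.* Put $M_{ij}=M_{ji}=E_iE_jF_{ij}$. Multiplying the trinomials of the group of $G_i$ by $E_i$ shows the following: for fixed $i$, any two of the five monomials $M_{ij}$ span the other three modulo $I$.

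Let $V$ be the $\Bbbk$-span of $M_{12},M_{13},M_{23}$ modulo $I$. Taking $i=1$ and $i=2$, we see that $V$ contains every $M_{1j}$ and every $M_{2j}$. For $i\ge3$ it thus contains $M_{i1}$ and $M_{i2}$, and hence every $M_{ij}$. Since $\dim V\le3$, the ideal $I$ contains a nonzero polynomial
$$f=\lambda_0M_{13}+\lambda_1M_{12}+\lambda_2M_{34}+\lambda_3M_{56},\qquad \lambda_i\in\Bbbk.$$
These four monomials have the distinct weights $0,1,2,3$. So $\operatorname{in}_w(f)$ is a single term. ∎

The proof never divides by a variable. It therefore applies equally to the polynomial ideal generated by $\mathcal F$, to its saturation, and to the Laurent ideal. Taking $\Bbbk=\mathbb C(d_1,\dots,d_6)$ gives the generic setting used in the proof in [GRS].

## 3. Valuated gaussoids

### The trinomials

We follow [GRS, Definition 4.1]. Work in the Laurent polynomial ring over $\mathbb C$ with variables $p_I$ for $I\subseteq[n]$, and $a_{ij|K}=a_{ji|K}$ for distinct $i,j\in[n]$ and $K\subseteq[n]\setminus\{i,j\}$. Write $p=p_\emptyset$ and $a_{ij}=a_{ij|\emptyset}$. The *square trinomials* are
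$$a_{ij|K}^2-p_{K\cup\{i\}}\,p_{K\cup\{j\}}+p_{K\cup\{i,j\}}\,p_K .$$
The *edge trinomials*, for distinct $i,j,k$ and $L\subseteq[n]\setminus\{k\}$, are
$$p_{L\cup\{k\}}\,a_{ij|L\setminus\{i,j\}}-p_L\,a_{ij|(L\cup\{k\})\setminus\{i,j\}}-a_{ki|L\setminus\{i\}}\,a_{kj|L\setminus\{j\}} .$$
Let $\mathcal F_n$ be the set of all these trinomials and $T_n$ the ideal they generate. A *valuated gaussoid* is a point of $\operatorname{Trop}(\mathcal F_n)$. It is *realizable* if it lies in $\operatorname{Trop}(T_n)$.

### Proof of Theorem B

Recall that $p_I$ has weight $1$ when $|I|$ is odd, and that every other variable has weight $0$.

*The vector $w$ lies in $\operatorname{Trop}(\mathcal F_n)$.* In a square trinomial, one product of $p$'s involves two odd sets and the other involves two even sets. In an edge trinomial, exactly one of $L$ and $L\cup\{k\}$ is odd. Thus every trinomial has exactly one term of positive weight, and (∗) applies.

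*The vector $w$ does not lie in $\operatorname{Trop}(T_n)$.* Three square trinomials and one edge trinomial give the following congruences modulo $T_n$:
$$\begin{aligned}
p_1p_{123}&\equiv p_{12}p_{13}-a_{23|1}^2, &\qquad p\,p_{12}&\equiv p_1p_2-a_{12}^2,\\
p\,a_{23|1}&\equiv p_1a_{23}-a_{12}a_{13}, &\qquad p\,p_{13}&\equiv p_1p_3-a_{13}^2 .
\end{aligned}$$
Multiply the first by $p^2$ and substitute the other three:
$$p^2p_1p_{123}\equiv(p_1p_2-a_{12}^2)(p_1p_3-a_{13}^2)-(p_1a_{23}-a_{12}a_{13})^2 .$$
On expanding, the terms $a_{12}^2a_{13}^2$ cancel. Dividing by the unit $p_1$, we find that $T_n$ contains
$$g=2a_{12}a_{13}a_{23}+p_1p_2p_3-p_1a_{23}^2-p_2a_{13}^2-p_3a_{12}^2-p^2p_{123}.$$
The first term has weight $0$ and all the others have positive weight. So $\operatorname{in}_w(g)=2a_{12}a_{13}a_{23}$ is a single term. ∎

The case $n=4$ is [GRS, Theorem 4.3].

## 4. Remarks

The proofs above do not depend on this section.

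**The geometry behind the proofs.** The monomial $M_{ij}$ represents a linear form on $\mathbb P^2$ vanishing at the $i$th and $j$th points. The polynomial $f$ is a dependence among four such forms. The lines $F_{12},F_{34},F_{56}$ form a triangle on $X$. The trinomials allow its three sides to have independent positive weights, which is one degree of freedom too many for a surface.

The variables $p_I$ and $a_{ij|K}$ represent the principal and almost-principal minors of a symmetric matrix. For $p=1$, the equation $g=0$ is the expansion of a symmetric 3×3 determinant. Such a matrix cannot be singular if its diagonal is zero and its off-diagonal entries are nonzero. No single trinomial detects this.

**The case of three elements.** The bound $n\ge3$ in Theorem B is sharp. For $n=2$ there is only one trinomial, and it is a tropical basis because initial forms are multiplicative.

Theorem 7.1 of [BDKS] states that all valuated gaussoids for $n=3$ are realizable. With valuated gaussoids defined by the square and edge trinomials, as they are in [BDKS] and [GRS], Theorem B shows that this assertion is false. This does not concern the description of the tropical Lagrangian Grassmannian itself.

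There is an independent check. Among the relations between the minors of a symmetric 3×3 matrix listed in [BDKS, Section 3] is the quadric
$$q=2a_{23}a_{23|1}+p\,p_{123}+p_1p_{23}-p_2p_{13}-p_3p_{12}.$$
For our vector $w$, its initial form is $2a_{23}a_{23|1}$. The quadric lies in $T_n$: substituting for $p\,a_{23|1}$, $p\,p_{12}$, $p\,p_{13}$ and $p\,p_{23}$ as above gives $p\,q\equiv-g$.

**The vectors found by computer.** The same two obstructions underlie the examples in [GRS]. For the vector in the proof of their Theorem 4.3, the five terms of $q$ have weights $12,14,16,14,14$. This explains the monomial $a_{23}a_{23|1}$ produced by their Gröbner basis. It also shows that their example is already non-realizable on $\{1,2,3\}$.

For their Theorem 3.3, put $e=(1,1,0,1,1,1)$ and
$$u(E_i)=e_i,\qquad u(F_{ij})=2-e_i-e_j,\qquad u(G_i)=e_i-1 .$$
By the table in Section 2, all 270 trinomials are homogeneous for $u$. Their vector is $u$ plus the indicator vector of $\{E_1,F_{13},G_3\}$, which is again a triangle of lines.

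## References

Statement numbers refer to the arXiv versions.

[BDKS] T. Boege, A. D'Alì, T. Kahle and B. Sturmfels, *The geometry of gaussoids*, Found. Comput. Math. 19 (2019). arXiv:1710.07175.

[GRS] P. Görlach, Y. Ren and J. Sommars, *Detecting tropical defects of polynomial equations*, J. Algebraic Combin. 53 (2021). arXiv:1809.03350.

[RSS] Q. Ren, K. Shaw and B. Sturmfels, *Tropicalization of del Pezzo surfaces*, Adv. Math. 300 (2016), 156–189. arXiv:1402.5651.

[SS] D. Speyer and B. Sturmfels, *The tropical Grassmannian*, Adv. Geom. 4 (2004), 389–411. arXiv:math/0304218.
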